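\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\D}{\mathsf{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\sRHom}{\mathbf{R}\mathcal{H}\mathit{om}}
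\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Recognising projective geometry from families of Serre stable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite dimensional algebras of global dimension at most $d$ are endomorphism algebras of tilting bundles on $d$-dimensional Fano orders. They are exactly those having a complete $d$-dimensional family of Serre stable modules, generically bricks, on which the Serre functor acts by a line bundle of non-zero top Chern number. No orthogonality, smoothness or noetherian hypothesis is needed. We also prove a stable reduction theorem, which replaces completeness by a condition on simple modules. It gives, in every dimension, a module-theoretic criterion for the Serre stable moduli stack of Chan and Lerner to be a Fano orbifold whose dual universal bundle is tilting. The main tool is a splitting theorem for Fourier--Mukai functors, proved by computing the index of a Frobenius extension at the generic point.
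\end{abstract}

\maketitle

The base field $k$ is algebraically closed of characteristic zero throughout.

\section{Introduction}

A tilting bundle turns the derived category of a projective variety or orbifold into that of a finite dimensional algebra. The reverse problem is harder. Given an algebra $A$, one would like to tell from its modules whether such a space exists, and then to construct it. In dimension one there is a complete answer, due to Lenzing and de la Pe\~na \cite{LdP}.

Chan and Lerner \cite{CL} proposed an approach which makes sense in any dimension $d$. Call a module $M$ \emph{Serre stable} if $M\simeq\nu_dM$, where $\nu_d$ is the Serre functor shifted by $-d$. They constructed a moduli stack $\X^S$ of such modules, and showed that it recovers a Fano or anti-Fano smoothly weighted variety from the endomorphism algebra of a tilting bundle \cite[Theorem 1.1]{CL}. This result, its extension by Abdelgadir and Chan \cite{AC}, and the reconstruction theorems of Bondal--Orlov \cite{BO} and Ito--Olander \cite{IO} all begin with a space that is already known to exist. In the converse direction, \cite[Theorem 1.3]{CL} treats $d=1$ under the assumption that $\X^S$ is a weighted projective curve. Chan and Lerner ask for a module-theoretic replacement for that assumption, and identify the lack of a stable reduction theorem as the obstacle.

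In this paper we prove the converse in all dimensions, together with a stable reduction theorem. The spaces that appear are \emph{Fano orders} (Definition \ref{def:order}). These are the non-commutative smooth Fano varieties which are finite over their centres. They include Fano orbifolds and non-commutative crepant resolutions of Gorenstein Fano varieties.

Let $A$ be a connected algebra of finite global dimension. A family $\cM$ of $A$-modules over a variety $Y$ is \emph{Serre stable} if $\cM\simeq\cL\otimes\nu_d\cM$ for a line bundle $\cL$ on $Y$, which we call the \emph{multiplier}. For the family of points of a smooth variety, $\cL$ is the anticanonical bundle. When $\gldim A\le d$, we write $\Pi$ for the $(d+1)$-preprojective algebra of $A$. A $\Pi$-module is then an $A$-module $N$ with a map $\varphi\colon\nu_d^{-1}N\to N$, and we call it \emph{stable} if $\varphi$ is an isomorphism. A \emph{point} of $\Pi$ is a finite dimensional simple $\Pi$-module which is not nilpotent and is a brick over $A$. A \emph{$d$-parameter family} is a family over a $d$-dimensional variety, not necessarily complete, in which each $A$-module occurs only finitely often.

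\begin{thm}\label{thm:1}
Suppose that $\gldim A\le d$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is the endomorphism algebra of a tilting bundle on a Fano order of dimension $d$.
\item[(ii)] There is a Serre stable family over a projective variety of dimension $d$ whose general member is a brick and whose multiplier satisfies $c_1(\cL)^d\ne0$.
\item[(iii)] Every finite dimensional simple $\Pi$-module is nilpotent or stable, and $\Pi$ has a $d$-parameter family of points.
\item[(iv)] $A$ is $d$-representation infinite, and $\Pi$ is right noetherian and has a $d$-parameter family of points.
\end{enumerate}
When these hold, $\Pi$ is prime and is a finite module over its centre, which is a finitely generated normal domain of dimension $d+1$.
\end{thm}

Condition (ii) involves only the general member of the family and one intersection number. By comparison, the method of Bridgeland, King and Reid \cite{BKR} needs control of the Ext groups between all pairs of members, which is usually obtained from a bound on the dimension of a fibre product. Minamoto \cite{Min} and Minamoto--Mori \cite{MM} attach a non-commutative projective scheme to a $d$-representation infinite algebra, assuming that $\Pi$ is coherent. In (ii) and (iii), neither $d$-representation infiniteness nor any finiteness property of $\Pi$ is assumed. Both are conclusions, and $A$ turns out to be $d$-representation tame in the sense of \cite{HIO}.

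If the multiplier is ample or anti-ample, the bound on the global dimension is not needed. This gives a converse to \cite[Theorem 1.1]{CL}.

\begin{thm}\label{thm:2}
Let $\cM$ be a Serre stable family over a projective variety $Y$ of dimension $d$, whose general member is a brick. If $\cL$ (respectively $\cL^{-1}$) is ample, then $A$ is the endomorphism algebra of a tilting bundle on a Fano (respectively anti-Fano) order of dimension $d$. If moreover $Y$ is normal and the members over some dense open set are pairwise non-isomorphic, then $Y$ is smooth and $\cM^\vee$ is a tilting bundle with endomorphism algebra $A$.
\end{thm}

Allowing other autoequivalences in place of the Serre functor, we obtain a criterion which covers all smooth projective varieties with tilting bundles (Corollary \ref{cor:varieties}). The next result concerns $\X^S$ itself. Recall from \cite[Section 4]{CL} that a non-zero dimension vector is \emph{minimal Coxeter stable} if it is fixed by the action of $\nu_d$ on $K_0(A)$, and no smaller non-zero dimension vector is.

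\begin{thm}\label{thm:3}
Suppose that $\gldim A\le d$, and let $\delta$ be a minimal Coxeter stable dimension vector. Assume that
\begin{enumerate}
\item[(a)] every simple $\Pi$-module of dimension vector at most $\delta$ is nilpotent or stable, and
\item[(b)] there is a Serre stable $d$-parameter family of bricks of dimension vector $\delta$.
\end{enumerate}
Then the Serre stable moduli stack $\X^S$ of dimension vector $\delta$ is a smooth proper connected Deligne--Mumford stack of dimension $d$ with ample anticanonical bundle. The dual of its universal family is a tilting bundle with endomorphism algebra $A$.
\end{thm}

Hypothesis (a) cannot be omitted: Example \ref{eg:affine} satisfies all the other hypotheses and has $\X^S\simeq\mathbb{A}^d$.

All three theorems rest on the splitting theorem, Theorem \ref{thm:split}. Serre stability makes the Fourier--Mukai functor $\Psi\colon\D^b(Y)\to\D^b(A)$ of a complete family into a Frobenius functor, up to a line bundle. If $\Phi$ is its left adjoint, we therefore get natural maps $\id\to\Psi\Phi\to\id$. The composite is a central element of $A$, so it is enough to compute it on a single module. We use the generic member of the family. There it is the index of a central simple algebra over a maximal subfield, which is a positive integer. Hence $\Phi$ is split faithful, and this embeds $\Pi$ in a matrix ring in a way that can be described exactly.

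Several ingredients are borrowed. Bondal and Orlov \cite{BO} used invariance under an ample line bundle to make supports finite. Playing the length of a complex against the codimension of its support goes back to \cite{BM,BKR}. The index of a Frobenius extension is classical, see \cite{Kad}, and generic modules are due to Crawley-Boevey \cite{CB}. The proof of the tilting property in Section \ref{sec:order} follows Minamoto \cite{Min}.

The paper is organised as follows. Section \ref{sec:prelim} fixes terminology. Section \ref{sec:generic} studies the generic member of a complete family, and Section \ref{sec:split} proves the splitting theorem. We construct the centre in Section \ref{sec:centre} and the order in Section \ref{sec:order}, where Theorem \ref{thm:2} is proved. Section \ref{sec:reduction} contains stable reduction and the proof of Theorem \ref{thm:1}. Theorem \ref{thm:3} is proved in Section \ref{sec:stack}, and Section \ref{sec:examples} gives examples.

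\medskip\noindent\textbf{Conventions.} The algebra $A$ is finite dimensional, basic, connected and of finite global dimension, and $d\ge1$ is a fixed integer. Modules are right modules, and $(-)^*$ is the $k$-linear dual. Varieties are irreducible. We write $\D(A)$ and $\D(Y)$ for the unbounded derived categories of all modules and of quasi-coherent sheaves, and $\D^b$ for the bounded derived categories of finitely generated objects.

\section{Twists, families and orders}\label{sec:prelim}

\subsection{Twists}
A \emph{twist} is a complex $L$ of $A$-bimodules such that $-\Lt_AL$ is an autoequivalence of $\D^b(A)$. Since $A^{op}\otimes A$ has finite global dimension, we represent $L$ by a bounded complex of finitely generated projective bimodules. We place it in degrees $\le0$ if $H^{>0}(L)=0$. We abbreviate $Z\otimes_AL$ to $ZL$, and write $L^j$ for the tensor powers, $j\in\mathbb{Z}$. The \emph{orbit algebra} of $L$ is
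\[\Pi(L)=\bigoplus_{j\ge0}H^0(L^j).\]
If $H^{>0}(L)=0$, this is the tensor algebra of $H^0(L)$ over $A$.

The Serre functor of $\D^b(A)$ is $\nu=-\Lt_AA^*$, and $\nu_d=\nu[-d]$. The twist $\Theta=\RHom_A(A^*,A)[d]$ satisfies $Z\Theta=\nu_d^{-1}Z$. If $\gldim A\le d$, then $H^{>0}(\Theta)=0$ and $\Pi=\Pi(\Theta)$ is the preprojective algebra. If in addition $\Theta^j$ is a module (that is, has cohomology only in degree zero) for all $j\ge0$, then $A$ is called \emph{$d$-representation infinite} \cite{HIO}.

\begin{lemma}\label{lem:gldim}
If $L^j$ is a module for all $j\ge0$, then $P=\Pi(L)$ has finite right global dimension, both graded and ungraded.
\end{lemma}
\begin{proof}
As for any tensor algebra, there is an exact sequence
\[0\to P\otimes_AP_1\otimes_AP\to P\otimes_AP\to P\to0.\]
By hypothesis the tensor products here agree with the derived ones. So each $P$-module $N$ lies in a triangle $NL\Lt_AP\to N\Lt_AP\to N$. Both $N$ and $NL$ have projective resolutions over $A$ in a range of degrees independent of $N$.
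\end{proof}

\subsection{Families}
A \emph{family} over a variety $Y$ is a non-zero vector bundle $\cM$ with a right action of $A$. Its \emph{members} are its fibres $M_y$ at closed points. We call $\cM$ \emph{$L$-stable with multiplier $\cH$} if $\cH$ is a line bundle and
\[\cM L\simeq\cH\otimes\cM\]
in the derived category of $\cO_Y\otimes A$-modules. Serre stable means $\Theta$-stable, and in this case the multiplier is always denoted by $\cL$. These notions are preserved by pullback.

\subsection{Orders}
\begin{defn}\label{def:order}
An \emph{order of dimension $d$} is a pair $(X,\cA)$, where $X$ is a normal projective variety of dimension $d$ and $\cA$ is a coherent torsion-free $\cO_X$-algebra whose generic stalk is central simple over $k(X)$. It is \emph{regular} if $\cA(U)$ has finite global dimension for every affine open $U$.

A regular order is \emph{Fano} (respectively \emph{anti-Fano}) if there is an invertible $\cO_X$-central $\cA$-bimodule $\omega$ with two properties. First, $-\otimes_\cA\omega[d]$ is a Serre functor of $\D^b(\coh\cA)$. Second, $\omega^{-m}$ (respectively $\omega^m$) is isomorphic to $\cA\otimes\cO_X(H)$ for some $m>0$ and some ample divisor $H$.

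A \emph{tilting bundle} is a locally projective coherent $\cA$-module which has no higher self-extensions and generates $\D^b(\coh\cA)$.
\end{defn}

By Serre duality, every simple module over a Fano or anti-Fano order has projective dimension $d$. Such orders are thus homologically homogeneous, as in \cite{SV}.

\subsection{Polynomial identities}
We use three standard theorems, for which see \cite{Row,Pro}.
\begin{itemize}
\item (Kaplansky) A simple ring satisfying a polynomial identity is finite dimensional over its centre.
\item (Shirshov) Let $B$ be a finitely generated algebra satisfying a polynomial identity. There are an integer $s$ and a finite set $W$ of words in the generators such that $B$ is spanned by the products $w_1^{n_1}\cdots w_s^{n_s}$ with $w_i\in W$.
\item (Artin, Procesi) The traces of words in finitely many $r\times r$ matrices over a commutative $k$-algebra generate a finitely generated algebra. A finite dimensional semisimple module is determined by the traces of all words.
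\end{itemize}

\section{The generic member of a complete family}\label{sec:generic}

Let $Y$ be a smooth projective variety with function field $K$, which we also regard as a quasi-coherent sheaf. Let $\cM$ be a Serre stable family over $Y$, and let $\cT=\cM^\vee$, on which $A$ acts on the left. Define
\[\Psi(F)=\RG(Y,F\otimes\cM),\qquad\Phi(Z)=Z\Lt_A\cT\]
for $F\in\D(Y)$ and $Z\in\D(A)$. The dual of $\Phi Z$ is $\RHom_A(Z,\cM)$ when $Z\in\D^b(A)$. The \emph{generic member} of the family is the $K\otimes A$-module $G=\Psi(K)$, that is, the generic fibre of $\cM$.

\begin{lemma}\label{lem:adj}
\begin{enumerate}
\item[(i)] $\Phi$ is left adjoint to $\Psi$.
\item[(ii)] If $\dim Y=d$, then $\cN\otimes\Phi$ is right adjoint to $\Psi$, where $\cN=\omega_Y\otimes\cL$.
\item[(iii)] If $\cM$ is $L$-stable with multiplier $\cH$, then $L\otimes_A\cT\simeq\cH\otimes\cT$.
\end{enumerate}
\end{lemma}
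\begin{proof}
Part (i) is the tensor--Hom adjunction. For (iii), the dual of $L\otimes_A\cT$ is $\RHom_A(L,\cM)\simeq\cM L^{-1}\simeq\cH^{-1}\otimes\cM$.

For (ii), Grothendieck duality shows that the right adjoint of $\Psi$ sends $Z$ to
\[\omega_Y[d]\otimes\sRHom_{\cO_Y\otimes A}(\cM,\cO_Y\otimes Z).\]
A finite projective bimodule resolution of $A$ shows that $\cM$ is perfect over $\cO_Y\otimes A$. So the second factor is $Z\Lt_A\sRHom_{\cO_Y\otimes A}(\cM,\cO_Y\otimes A)$. Finally,
\[\sRHom_{\cO_Y\otimes A}(\cM,\cO_Y\otimes A)\simeq(\nu\cM)^\vee\simeq(\cL^{-1}\otimes\cM[d])^\vee\simeq\cL\otimes\cT[-d].\qedhere\]
\end{proof}

The next proposition is the source of all finiteness in this paper. It assumes no positivity of $\cH$.

\begin{prop}\label{prop:finite}
Suppose that $e=\dim Y\ge d$, and that $\cM$ is $L$-stable for some twist $L$, with a multiplier satisfying $c_1(\cH)^e\neq0$. Then $e=d$, and $\Phi G$ is a finite dimensional $K$-vector space placed in degree zero.
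\end{prop}
\begin{proof}
Consider the perfect complex $\cK=p_1^*\cM\Lt_Ap_2^*\cT$ on $Y\times Y$. Its derived fibre at $(y,y')$ is dual to $\RHom_A(M_y,M_{y'})$. Hence its support contains the diagonal. Serre stability gives
\[\Ext^i_A(M_y,M_{y'})\simeq\Ext^{d-i}_A(M_{y'},M_y)^*,\]
so $\cK$ is locally a complex of vector bundles in degrees $[-d,0]$. By Lemma \ref{lem:adj}(iii),
\begin{equation}\label{eq:K}
p_1^*\cH\otimes\cK\simeq p_2^*\cH\otimes\cK.
\end{equation}

Let $V$ be an irreducible component of the support of $\cK$ which dominates the first factor. Choose a projective resolution of singularities $\tilde V\to V$, with projections $q_1,q_2\colon\tilde V\to Y$. Some cohomology sheaf of $\cK$ pulls back to a sheaf of positive rank on $\tilde V$. Taking determinants of this sheaf modulo torsion, we see from \eqref{eq:K} that the classes $h_i=q_i^*c_1(\cH)$ are numerically equivalent.

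Put $s=\dim V-e$, and let $a$ be the pullback by $q_2$ of an ample class. The general fibre of $q_1$ has dimension $s$, and $q_2$ is generically finite on it. Therefore $h_1^ea^s$ is a positive multiple of $c_1(\cH)^e$, and so $h_2^ea^s\ne0$. But $h_2^ea^s$ is pulled back by $q_2$ from a class of codimension $e+s$ on $Y$. It follows that $s=0$ and that $q_2$ is dominant. Thus both projections of $V$ are dominant and generically finite.

Now restrict $\cK$ to the generic fibre $Y_K$ of $p_1$. We obtain a complex $\cK_K$ supported on a non-empty finite set of closed points $z$. Each $z$ lies over the generic point of the second factor, with finite residue extension. The local ring of $Y_K$ at $z$ is regular of dimension $e$. Let $H^{-i}$ be the lowest non-zero cohomology of $\cK_K$ at $z$. It has finite length, so $\Tor_e(H^{-i},k(z))\neq0$, and this group is the cohomology of $\cK_K\Lt k(z)$ in degree $-i-e$. Hence $i+e\le d$, which forces $e=d$ and $i=0$. As $\Phi G$ is the direct image of $\cK_K$ under the affine morphism $Y_K\to Y$, the result follows.
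\end{proof}

\section{The splitting theorem}\label{sec:split}

From now until Theorem \ref{thm:order} we keep the notation of Section \ref{sec:generic} and make the following assumption.
\begin{itemize}
\item[$(*)$] $Y$ is smooth and projective of dimension $d$. The family $\cM$ is Serre stable and its general member is a brick. It is also $L$-stable for some twist $L$, with a multiplier satisfying $c_1(\cH)^d\ne0$.
\end{itemize}
Denote the units and counits of the two adjunctions by
\[\eta\colon\id\to\Psi\Phi,\qquad\eps\colon\Phi\Psi\to\id,\qquad\eta'\colon\id\to\cN\otimes\Phi\Psi,\qquad\eps'\colon\Psi(\cN\otimes\Phi)\to\id.\]
Let $\Omega\in H^0(Y,\cN)$ be the composite
\[\cO_Y\xrightarrow{\ \eta'\ }\cN\otimes\Phi\Psi\cO_Y\xrightarrow{\ \eps\ }\cN.\]
Fix a trivialisation of $\cN$ at the generic point. This identifies $\cN\otimes V$ with $V$ for every $K$-vector space $V$, and the germ of $\Omega$ with an element of $K$.

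\subsection{The endomorphism ring of the generic member}
Let $E=\End_A(G)$. These endomorphisms are not required to be $K$-linear. The ring $E$ contains $K$, and the centraliser of $K$ in $E$ is $\End_{K\otimes A}(G)$. This equals $K$, because the general member is a brick. The two adjunctions give bijections
\begin{align*}
E&\to\Hom_K(\Phi G,K),& y&\mapsto y^\sharp=\eps_K\circ\Phi(y),\\
E&\to\Hom_K(K,\Phi G),& x&\mapsto x_\sharp=\Phi(x)\circ\eta'_K.
\end{align*}
The first is linear for left multiplication by $K$, and the second for right multiplication. Define
\[\lambda\colon E\to K,\qquad\lambda(x)=\eps_K\circ\Phi(x)\circ\eta'_K.\]
By naturality, $\lambda$ is a map of $K$-bimodules and $\lambda(1)=\Omega$. Moreover $\lambda(yx)=y^\sharp x_\sharp$. By Proposition \ref{prop:finite}, $n=\dim_K\Phi G$ is finite, so $(y,x)\mapsto\lambda(yx)$ is a perfect pairing. In other words, $K\subseteq E$ is a Frobenius extension. Choose a right basis $x_1,\dots,x_n$ and a left basis $y_1,\dots,y_n$ of $E$ over $K$ with $\lambda(y_ix_j)=\delta_{ij}$.

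\begin{prop}\label{prop:index}
The ring $E$ is central simple of degree $n$ over a subfield $K_0\subseteq K$, and $K$ is a maximal subfield of $E$. Furthermore,
\[\sum_ix_i\,\Omega\,y_i=n.\]
\end{prop}
\begin{proof}
The ring $E$ is artinian. Suppose that its radical $\mathfrak r$ is non-zero. Then $\lambda|_{\mathfrak r}\ne0$, since the pairing is perfect. The right multiplications $\rho_a$, for $a\in K$, are commuting linear operators on the finite dimensional left $K$-space $\mathfrak r$, and $\lambda\circ\rho_a=a\lambda$. A commuting family has the same joint eigenvalues as its transpose. So there is a non-zero $x\in\mathfrak r$ with $xa=ax$ for all $a\in K$. Then $x\in K$ is invertible, which is absurd. Thus $E$ is semisimple.

The centre $K_0$ of $E$ lies in $K$, so it is a field and $E$ is simple. The action of $E$ on itself embeds it in a matrix ring over $K$. By Kaplansky's theorem, $E$ is finite dimensional over $K_0$. As $K$ is its own centraliser, it is a maximal subfield, and $\deg E=[K:K_0]=n$.

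The element $\sum x_i\Omega y_i$ does not depend on the dual bases, and may be computed after extending scalars to an algebraic closure of $K_0$. Then $E$ becomes the algebra of $n\times n$ matrices, and $K$ becomes the diagonal subalgebra. A bimodule map from the former to the latter kills the off-diagonal matrix units, so $\lambda(x)=\Omega\cdot\operatorname{diag}(x)$. In particular $\Omega\ne0$. If $\sigma$ is the matrix of an $n$-cycle, then $x_i=\sigma^i$ and $y_i=\Omega^{-1}\sigma^{-i}$ are dual bases, and the sum equals $n$.
\end{proof}

\subsection{The retraction}
Let $Z,Z'\in\D^b(A)$ and $f\colon\Phi Z\to\Phi Z'$. Define
\[r(f)\colon Z\xrightarrow{\ \eta\ }\Psi\Phi Z\xrightarrow{\ \Psi(\Omega\otimes f)\ }\Psi(\cN\otimes\Phi Z')\xrightarrow{\ \eps'\ }Z'.\]
Since $\Hom(Z,G)=\Hom(\Phi Z,K)$, composition with $f$ also gives a $K$-linear map
\[f^*\colon\Hom(Z',G)\to\Hom(Z,G).\]
Both of these spaces are left $E$-modules.

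\begin{lemma}\label{lem:average}
For $g\in\Hom(Z',G)$ we have $g\circ r(f)=\sum_ix_i\,\Omega\,f^*(y_ig)$. In particular, if $f^*$ is $E$-linear, then $g\circ r(f)=nf^*(g)$.
\end{lemma}
\begin{proof}
By naturality, $g\circ r(f)=\eps'_G\circ\Psi(\Omega\otimes\Phi(g)f)\circ\eta_Z$. Insert the identity $\id_{\Phi G}=\sum_i(x_i)_\sharp\,y_i^\sharp$ in front of $\Phi(g)$. The definitions of the adjunctions give
\[\eps'_G\circ\Psi\big((x_i)_\sharp\big)=x_i,\qquad\Psi\big(y_i^\sharp\,\Phi(g)f\big)\circ\eta_Z=f^*(y_ig).\]
This proves the formula. The last assertion follows from Proposition \ref{prop:index}.
\end{proof}

\begin{thm}\label{thm:split}
Assume $(*)$. Every $Z\in\D^b(A)$ is a direct summand of $\Psi\Phi Z$, by way of the unit $\eta_Z$. The functor $\Phi$ is faithful on $\D^b(A)$, and the members of $\cM$ form a spanning class.
\end{thm}
\begin{proof}
The maps $c_Z=r(\id_{\Phi Z})$ form a natural endomorphism of the identity functor, compatible with shifts. In particular $c_A$ is an element of the centre of $A$. Apply Lemma \ref{lem:average} with $Z=Z'=A$ and $f=\id$. It shows that $c_A-n$ annihilates $\Hom(A,G)=G$, so $c_A-n$ is not a unit. The centre of the connected algebra $A$ is local, and $n\neq0$ in $k$. Hence $c_A$ is a unit.

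Since $A$ generates $\D^b(A)$, the five lemma shows that every $c_Z$ is invertible. Now $c_Z$ factors through $\eta_Z$, and $r(\Phi(b))=c_{Z'}\circ b$ for $b\colon Z\to Z'$. This proves the first two assertions. If $\RHom_A(Z,M_y)=0$ for all $y$, then $\Phi Z=0$ and so $Z=0$. The same holds with the arguments reversed, by Serre stability.
\end{proof}

\begin{cor}\label{cor:modules}
Assume $(*)$. Then $L^j$ is a module in each of the following cases.
\begin{enumerate}
\item[(i)] $H^{>0}(L)=0$ and $j\ge0$.
\item[(ii)] The $L$-stable family $\cM$ is pulled back along a birational morphism from a projective variety $Y_0$ on which the multiplier is ample, and $j\gg0$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:split} and Lemma \ref{lem:adj}(iii), $L^j$ is a summand of $\RG(Y,\cH^j\otimes\cT\otimes\cM)$. So it has no negative cohomology, which proves (i). In case (ii), the unit for $Y$ factors through the unit for $Y_0$. Hence $L^j$ is also a summand of $\RG(Y_0,\cH^j\otimes\cT\otimes\cM)$, and Serre vanishing applies.
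\end{proof}

\section{The orbit algebra is finite over its centre}\label{sec:centre}

Assume $(*)$, and assume that $L^j$ is a module for all $j\ge j_0$, where $j_0\ge1$. Write $P=\Pi(L)$. Then
\begin{equation}\label{eq:products}
P_i\Lt_AP_j\simeq P_{i+j}\qquad\text{for }i,j\ge j_0,
\end{equation}
so $P$ is a finitely generated algebra. Put
\[S=\bigoplus_{j\ge0}H^0(Y,\cH^j),\qquad\Lambda=\bigoplus_{j\ge0}\Hom_Y(\cM,\cH^j\otimes\cM),\]
where the maps in $\Lambda$ are written on the right. Fix an isomorphism $\varphi\colon\cM L\to\cH\otimes\cM$. Its iterates $\varphi^j\colon\cM L^j\to\cH^j\otimes\cM$ define a homomorphism of graded algebras $\rho\colon P\to\Lambda$. It sends $a\in P_j$ to the map $m\mapsto\varphi^j(m\otimes a)$.

A non-zero rational section $h$ of $\cH$ gives embeddings $S\subseteq K[h]$ and $\Lambda\subseteq\End_K(G)[h]$. It also turns $\varphi$ into a $K$-linear isomorphism $GL\to G$. As $-\otimes_AL$ is an equivalence, conjugation by this isomorphism is an automorphism of $E$, and it fixes $K$ pointwise. By the Skolem--Noether theorem it is conjugation by a unit which centralises $K$, that is, by an element of $K^\times$. After rescaling $h$ by this element, we may and do assume that $GL\to G$ is $E$-linear.

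Let $Q$ be the ring of $E$-linear endomorphisms of $G$, written on the right. By Proposition \ref{prop:index} and the double centraliser theorem, $Q$ is central simple over $K_0$ and
\begin{equation}\label{eq:Q}
K\otimes_{K_0}Q=\End_K(G).
\end{equation}

\begin{prop}\label{prop:intersection}
The homomorphism $\rho$ identifies $P$ with $\Lambda\cap Q[h]$.
\end{prop}
\begin{proof}
We have $P_j=\Hom(L^{-j},A)$, and the dual of $\Phi(L^{-j})$ is $\cM L^j\simeq\cH^j\otimes\cM$. Thus $\Lambda_j=\Hom(\Phi L^{-j},\Phi A)$, and in degree $j$ the map $\rho$ is the one induced by $\Phi$. It is injective by Theorem \ref{thm:split}.

For $f\in\Lambda_j$, the map
\[f^*\colon G=\Hom(A,G)\to\Hom(L^{-j},G)=H^0(GL^j)\simeq G\]
is the generic fibre of $f$. The last isomorphism is $E$-linear by our choice of $h$. So $f\in Qh^j$ if and only if $f^*$ is $E$-linear. This certainly holds when $f=\rho(a)$. Conversely, suppose that $f^*$ is $E$-linear, and put $a=r(f)/n$. Then $\rho(a)^*=f^*$ by Lemma \ref{lem:average}. Two maps of vector bundles which agree generically are equal, so $\rho(a)=f$.
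\end{proof}

Put $R=S\cap K_0[h]$. By Proposition \ref{prop:intersection}, this is a central subring of $P$.

\begin{prop}\label{prop:centre}
\begin{enumerate}
\item[(i)] $R$ is a finitely generated normal domain of dimension $d+1$, and $P$ is a finite $R$-module.
\item[(ii)] The inclusion $R\subseteq S$ defines a generically finite surjection $\pi\colon Y\to X=\Proj R$, and $k(X)=K_0$.
\item[(iii)] Inverting the non-zero homogeneous elements of $R$ turns $P$ into $Q[h^{\pm1}]$. In particular, $P$ is prime with centre $R$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $a\in P$ be homogeneous. The coefficients of its characteristic polynomial on $\cM$ lie in $S$. By \eqref{eq:Q} they are the coefficients of a reduced characteristic polynomial, so they also lie in $K_0[h]$. Hence $a$ is integral over $R$. By Shirshov's theorem, $P$ is finite over the subalgebra $R'\subseteq R$ generated by finitely many such coefficients. Since $R\subseteq P$, the ring $R$ is finite over $R'$ too, and so is finitely generated. It is normal because $S$ is normal and $R=S\cap K_0(h)$.

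For $j\gg0$ we have $P_j\subseteq R_+P$, and the map $\cM\otimes_AP_j\to\cH^j\otimes\cM$ is onto. So the sections in $R_+$ have no common zero on $Y$. They define a morphism $\pi\colon Y\to X$, which is surjective because $R\to S$ is injective. For sufficiently divisible $m$, the sheaf $\cO_X(m)$ is an ample line bundle and $\pi^*\cO_X(m)\simeq\cH^m$. Since $c_1(\cH)^d\ne0$, the morphism $\pi$ is generically finite. It follows that $\dim R=d+1$, that $\cH$ is big, and that $S$ is finite over $R$.

Let $x\in Q$ and $i\in\{0,1\}$. As $\cH$ is big, there is a non-zero homogeneous $s\in S$ with $sxh^i\in\Lambda$. As $S$ is a domain which is finite over $R$, the element $s$ divides some non-zero homogeneous $t\in R$. Then $txh^i\in\Lambda\cap Q[h]=P$. If $x\in K_0$, then $txh^i\in R$. Thus the homogeneous localisations of $P$ and $R$ are $Q[h^{\pm1}]$ and $K_0[h^{\pm1}]$. The remaining assertions follow.
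\end{proof}

\section{The order and its tilting bundle}\label{sec:order}

We keep the hypotheses of Section \ref{sec:centre}. Let $\cA(j)$ be the coherent sheaf on $X$ whose sections over $\{t\ne0\}$ are $P[t^{-1}]_j$, for homogeneous $t\in R_+$. Put $\cA=\cA(0)$. By Proposition \ref{prop:centre}, $(X,\cA)$ is an order of dimension $d$ with generic stalk $Q$. By \eqref{eq:products}, each $P[t^{-1}]$ is strongly graded. So $\cA(1)$ is an invertible bimodule whose $j$-th power is $\cA(j)$. For sufficiently divisible $m$ we have $\cA(m)=\cA\otimes\cO_X(m)$.

\begin{thm}\label{thm:order}
The order $(X,\cA)$ is regular, and $\cA$ is a tilting bundle with endomorphism algebra $A$. The equivalence $-\Lt_A\cA\colon\D^b(A)\to\D^b(\coh\cA)$ takes the functor $-\otimes_AL$ to $-\otimes_\cA\cA(1)$.
\end{thm}
\begin{proof}
Choose a sufficiently divisible $m\ge j_0$, and let $B=\Pi(L^m)$ be the $m$-th Veronese subalgebra of $P$. It is finite over the Veronese subalgebra of $R$, which we may take to be generated in degree one. By Serre's theorem, $\coh\cA$ is equivalent to the category $\qgr B$ of finitely generated graded $B$-modules modulo finite dimensional ones.

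For a noetherian graded algebra, \cite[Proposition 7.2]{AZ} gives
\[\Ext^i_{\qgr B}(B,B)=\varinjlim_j\Ext^i_{\mathrm{gr}}(B_{\ge j},B).\]
Here $B_{\ge j}\simeq L^{mj}\Lt_AB(-j)$, so the $j$-th term is $\Ext^i_A(L^{mj},L^{mj})$. This vanishes for $i\ne0$, and for $i=0$ it is $A$, acting by left multiplication. Hence $\RHom(\cA,\cA)=A$, and $F=-\Lt_A\cA$ is fully faithful.

The ring $P[t^{-1}]_0$ is the direct limit of the spaces $P_j$ with $\deg t\mid j$, and $L\otimes_AP_j\simeq P_{j+1}$ for $j\ge j_0$. So $L\otimes_A\cA$ has cohomology only in degree zero, where it is the $(A,\cA)$-bimodule $\cA(1)$. Thus $F(ZL)\simeq F(Z)\otimes_\cA\cA(1)$, naturally in $Z$. In particular, the image of $F$ contains every $\cA(j)$.

By Lemma \ref{lem:gldim}, each coherent $\cA$-module has a resolution of bounded length by summands of finite sums of the sheaves $\cA(mj)$. So $\cA$ is regular. The image of $F$ is closed under summands, so $F$ is an equivalence.
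\end{proof}

\begin{prop}\label{prop:variety}
Let $\cM$ be a Serre stable family over a normal projective variety $Y_0$ of dimension $d$. Suppose that its members over a dense open set are pairwise non-isomorphic bricks, and that it is stable under some twist with ample multiplier. Then $Y_0$ is smooth, and $\cM^\vee$ is a tilting bundle with endomorphism algebra $A$.
\end{prop}
\begin{proof}
Pull the family back to a resolution $Y\to Y_0$. By Corollary \ref{cor:modules}(ii), all the results above apply. As $Y_0$ is normal, the rings $S$ and $\Lambda$ may be computed on $Y_0$.

The action of $P$ makes $\cM$ a module over $\pi^*\cA$. By \eqref{eq:Q}, the degree of $Q$ is the rank of $\cM$. So where $\cA$ is Azumaya, $M_y$ is the unique simple module over the fibre of $\cA$ at $\pi(y)$. Hence $\pi$ is generically injective, and $K=K_0$. This gives $R=S$ and $P=\Lambda$. Therefore $X=Y_0$ and $\cA=\sEnd(\cM^\vee)$. The result now follows from Theorem \ref{thm:order} by Morita equivalence.
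\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $L=\Theta$ if $\cL$ is ample, and $L=\Theta^{-1}$ if $\cL^{-1}$ is ample. After pulling back to a resolution of $Y$, Corollary \ref{cor:modules}(ii) and Theorem \ref{thm:order} apply. The Serre functor of $\D^b(A)$ is $-\otimes_A\Theta^{-1}[d]$. So the order is Fano with $\omega=\cA(-1)$ in the first case, and anti-Fano with $\omega=\cA(1)$ in the second. The last assertion is Proposition \ref{prop:variety}.
\end{proof}

\begin{cor}\label{cor:varieties}
The algebra $A$ is the endomorphism algebra of a tilting bundle on a smooth projective variety of dimension $d$ if and only if it has a family as in Proposition \ref{prop:variety}.
\end{cor}
\begin{proof}
Let $\cT$ be a tilting bundle on $Y$ with endomorphism algebra $A$. The members of $\cT^\vee$ correspond to the skyscraper sheaves, so they are pairwise non-isomorphic bricks. For a line bundle $\cH$, put $L=\RHom(\cT,\cT\otimes\cH)$. The isomorphism $p_1^*\cT^\vee\Lt_Ap_2^*\cT\simeq\cO_\Delta$ shows that $\cT^\vee$ is $L$-stable with multiplier $\cH$. We may take $\cH$ ample, and for $\cH=\omega_Y^{-1}$ we have $L\simeq\Theta$. The converse is Proposition \ref{prop:variety}.
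\end{proof}

Unlike Theorems \ref{thm:1} and \ref{thm:2}, this criterion requires one to find the twist. We do not know a criterion for arbitrary varieties which uses the Serre functor alone.

\section{Stable reduction}\label{sec:reduction}

In this section and the next, $\gldim A\le d$. Then $\Pi$ is the tensor algebra of $\Pi_1=H^0(\Theta)$, and $\Theta$ lies in degrees $\le0$. A $\Pi$-module $N$ thus has a natural chain map
\[\varphi\colon N\Theta\to N\otimes_A\Pi_1\to N.\]
Recall that $N$ is stable if $\varphi$ is a quasi-isomorphism. It is \emph{nilpotent} if $N\Pi_j=0$ for some $j$. Both classes are closed under extensions.

\begin{lemma}\label{lem:blocks}
Let $M$ be a finite dimensional $\Pi$-module, each of whose composition factors is stable or nilpotent. Then $M$ is the direct sum of a stable module and a nilpotent module, and the decomposition is functorial.
\end{lemma}
\begin{proof}
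Let $N$ be stable and $N'$ nilpotent, both finite dimensional, with $N'\Pi_j=0$. The action $N\otimes_A\Pi_j\to N$ and its adjoint $N\to\Hom_A(\Pi_j,N)$ are bijective. Indeed, they are the maps on $H^0$ induced by the isomorphisms $N\Theta^j\to N$ and $N\to N\Theta^{-j}$. So there are no non-zero homomorphisms between $N$ and $N'$. It suffices to show that extensions between them split.

Given $0\to N'\to M\to N\to0$, the action $M\otimes_A\Pi_j\to M$ factors through $N\otimes_A\Pi_j\simeq N$. So the submodule $M\Pi_j$ has dimension at most $\dim N$. It maps onto $N$, and hence splits the sequence.

Given $0\to N\to M\to N'\to0$, the map $M\to\Hom_A(\Pi_j,M)$ lands in $\Hom_A(\Pi_j,N)\simeq N$. Its kernel is a $\Pi$-submodule of dimension at least $\dim N'$ which meets $N$ trivially. This splits the sequence.
\end{proof}

\begin{thm}[Stable reduction]\label{thm:reduction}
Suppose that $\Pi$ has a $d$-parameter family of points of dimension vector $\delta$ over a variety $U$. Suppose also that every simple $\Pi$-module of dimension vector at most $\delta$ is nilpotent or stable. Then there are a smooth projective variety $Y$, a dominant generically finite rational map $Y\dashrightarrow U$, and a Serre stable family over $Y$ which generically agrees with the pullback of the given one. Its multiplier is globally generated and satisfies $c_1(\cL)^d>0$.
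\end{thm}
\begin{proof}
Shrink $U$ so that it is affine and the underlying bundle is trivial, of rank $r$. Let $h$ be an indeterminate, and send $a\in\Pi_j$ to the matrix $ah^j$ over $\cO(U)[h]$. Let $R'\subseteq\cO(U)[h]$ be the graded algebra generated by the traces of these matrices. It is finitely generated, and it contains the coefficients of their characteristic polynomials. Also $R'_0=k$, because the elements of $A$ are algebraic over $k$.

A member is nilpotent precisely when $R'_+$ vanishes at it. So we get a morphism $U\to\Proj R'$. Two members with the same image have the same traces after rescaling $\varphi$. Being simple, they are then isomorphic as $A$-modules. Hence this morphism is quasi-finite.

Choose $m$ such that the $m$-th Veronese subalgebra of $R'$ is generated by non-zero elements $f_0h^m,\dots,f_sh^m$. Let $K$ be obtained from $k(U)$ by adjoining $m$-th roots $g_i$ of the $f_i$. Choose a smooth projective model $Y$ of $K$ on which $(g_0:\cdots:g_s)$ is a morphism to $\PP^s$. This morphism is generically finite onto its image. So the pullback $\cL$ of $\cO(1)$ is globally generated, and $c_1(\cL)^d>0$. Regard $h$ as the rational section of $\cL$ for which the $g_ih$ are the coordinate sections. The ring $R'$ is integral over $k[g_0h,\dots,g_sh]$, and $Y$ is normal. So the elements of $R'_j$ are regular sections of $\cL^j$, and $R'_+$ has no common zero on $Y$.

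We next extend the family. For a local generator $\ell$ of $\cL$, consider the $\cO_Y$-subalgebra of $M_r(K)$ generated by the matrices $a(h/\ell)^j$ with $a\in\Pi_j$. It does not depend on $\ell$. All words in these matrices have regular characteristic polynomials, so the subalgebra is coherent by Shirshov's theorem. It therefore preserves a coherent lattice in $K^r$. After replacing $Y$ by a smooth birational modification, and the lattice by its pullback modulo torsion, we may assume that the lattice is a vector bundle $\cM$. It carries an action of $A$ and a map
\[\varphi\colon\cM\Theta\to\cM\otimes_A\Pi_1\to\cL\otimes\cM.\]

Fix $y\in Y$ and trivialise $\cL$ near $y$. Then $M_y$ is a $\Pi$-module of dimension vector $\delta$. It is not nilpotent, because some element of $R'_+$ does not vanish at $y$. Apply Lemma \ref{lem:blocks} to the modules $\cM/\mathfrak m_y^i\cM$ for all $i$. By functoriality, the decompositions are compatible with each other and with the action of $\cO_{Y,y}$. In the limit, they decompose the completion of $\cM$ at $y$. But $\Pi$ spans $M_r(K)$ over $K$, since the original members are simple. So the completion is indecomposable, and the nilpotent summand of $M_y$ is zero.

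Thus every $M_y$ is stable. The map $\varphi$ of bounded complexes of vector bundles is a quasi-isomorphism on every fibre, and hence a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(iii)$\Rightarrow$(ii). This is Theorem \ref{thm:reduction}.

(ii)$\Rightarrow$(i). After resolving singularities, $(*)$ holds with $L=\Theta$. By Corollary \ref{cor:modules}(i), $A$ is $d$-representation infinite. Theorem \ref{thm:order} then gives a Fano order, with $\omega=\cA(-1)$. Proposition \ref{prop:centre} gives the final assertion of the theorem.

(i)$\Rightarrow$(iv). A tilting bundle maps non-trivially to every simple sheaf, so it is locally a progenerator. After a Morita equivalence we may assume that it is $\cA$ itself. Then $\Theta^j\simeq\RG(X,\omega^{-j})$ has no negative cohomology. For $j\ge0$ it has no positive cohomology either, since $\gldim A\le d$. So $A$ is $d$-representation infinite and $\Pi\simeq\bigoplus_{j\ge0}\Gamma(X,\omega^{-j})$.

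By the Skolem--Noether theorem, the generic stalk of $\omega^{-1}$ has a generator $h$ which commutes with $\cA$. The isomorphism $\omega^{-m}\simeq\cA\otimes\cO_X(H)$ then makes the section ring of $H$ a central subring of $\Pi$. As $H$ is ample, $\Pi$ is finite over this subring, and so is noetherian.

Choose a variety $U$ which is \'etale over $X$, on which $\cA$ is a matrix algebra and $h$ generates $\omega^{-1}$. The simple $\cA$-modules at the points of $U$ form a family of $\Pi$-modules. They are simple and not nilpotent, because $\omega^{-j}$ is globally generated for $j\gg0$. By the derived equivalence, they are bricks over $A$, and they are non-isomorphic at distinct points of $X$. This is a $d$-parameter family of points.

(iv)$\Rightarrow$(iii). Let $N$ be a finite dimensional simple $\Pi$-module which is not nilpotent. Then $N\Pi_1=N$, so the graded module $\tilde N=\bigoplus_{j\ge0}N$ is finitely generated. By Lemma \ref{lem:gldim} and the noetherian hypothesis, $\tilde N$ has a finite resolution by finitely generated graded projectives. For each such projective $F$, the map $F_j\Theta\to F_{j+1}$ is a quasi-isomorphism when $j\gg0$. The same therefore holds for $\tilde N$, which says that $N$ is stable.
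\end{proof}

\section{The dual of the universal family is tilting}\label{sec:stack}

By \cite[Section 3]{CL}, the stack $\X^S$ classifies families $\cM$ of dimension vector $\delta$ together with a line bundle $\cL$ and an isomorphism $\cM\Theta\simeq\cL\otimes\cM$. It is rigidified, so that $\cM$ is taken up to tensoring with a line bundle. Once $\cL$ is trivialised, these data amount to a family of stable $\Pi$-modules.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $M$ be a $\Pi$-module of dimension vector $\delta$ which is not nilpotent. It has a composition factor which is not nilpotent. This factor is stable by (a), so its dimension vector is Coxeter stable and equals $\delta$. Hence $M$ is simple and stable.

In particular, after shrinking the base, (b) provides a $d$-parameter family of points. Theorem \ref{thm:reduction} completes it to a family $\cM$ over $Y$ satisfying $(*)$ with $L=\Theta$. We use the resulting objects $R$, $X$, $\pi$ and $\cA$. By \eqref{eq:Q}, the prime ring $\Pi$ has PI degree equal to the rank $r$ of $\cM$.

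Let $C$ be $\Spec R$ with its vertex removed. Since $\pi$ is surjective, every closed point of $C$ is the central character of some $M_y$, for a suitable trivialisation of $\cL$ at $y$. These modules are simple of dimension $r$. Now a prime affine algebra which is finite over its centre is Azumaya at every maximal ideal supporting a simple module whose dimension is the PI degree \cite[Theorem III.1.6]{BG}. So $\Pi$ is Azumaya over $C$. By Lemma \ref{lem:gldim}, $C$ is smooth.

It follows that $\X=[C/\Gm]$ is a smooth proper connected Deligne--Mumford stack of dimension $d$, with coarse space $X$. The graded algebra $\Pi$ defines an Azumaya algebra $\cB$ on $\X$. Since the localisations of $\Pi$ are strongly graded, $\coh(\X,\cB)\simeq\coh\cA$.

We claim that $\X^S\simeq\X$. Consider an object $(\cM',\cL')$ of $\X^S$ over a scheme $T$. Its members are simple $\Pi$-modules which are not nilpotent. So locally $\Pi\otimes\cO_T$ maps onto $\sEnd(\cM')$, and $R_j$ acts through sections of $\cL'^{\,j}$. These sections define a morphism $T\to\X$, and $\cM'$ is a splitting bundle for the pullback of $\cB$. Conversely, the members of any such splitting bundle are non-nilpotent $\Pi$-modules. Their dimension vector is $\delta$, because $C$ is connected, so they are stable. Splitting bundles exist \'etale locally and are unique up to tensoring with a line bundle. This proves the claim.

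The entries $\delta_v$ of $\delta$ are coprime, by minimality. Choose integers $a_v$ with $\sum a_v\delta_v=1$, and let $e_v$ be the primitive idempotents of $A$. The line bundle $\bigotimes_v\det(\cM'e_v)^{a_v}$ has weight one on the gerbe of splitting bundles. So this gerbe is trivial, and there is a universal family $\cU$ on $\X$ with $\cB\simeq\sEnd(\cU^\vee)$.

Morita equivalence identifies $\coh\cA$ with $\coh\X$, and takes the tilting bundle $\cA$ of Theorem \ref{thm:order} to $\cU^\vee$. It takes the Serre functor to $-\otimes\cO_\X(-1)[d]$. Hence $\omega_\X^{-1}\simeq\cO_\X(1)$, which is ample.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that stable reduction fails without a hypothesis such as Theorem \ref{thm:3}(a).

\begin{eg}\label{eg:affine}
Let $B$ be the Beilinson algebra, the endomorphism algebra of $T=\bigoplus_{i=0}^d\cO(i)$ on $\PP^d$. For a hyperplane $H$, the complex $N=\RHom(T,\cO_H(1))$ is a $B$-module of projective dimension one. Let $A$ be the one-point extension of $B$ by $N$. Thus $A$ has one new indecomposable projective, whose radical is $N$, and $\gldim A=\max(d,2)$.

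Let $M$ be a $B$-module, regarded as an $A$-module. The restriction of $\nu_AM$ to $B$ is $\nu_BM$, and its component at the new vertex is $\RHom_B(M,N)^*$. So $M$ is Serre stable over $A$ if and only if it is Serre stable over $B$ and $\RHom_B(M,N)=0$. The same holds in families.

Take $\delta=(1,\dots,1,0)$, with the zero at the new vertex. By \cite[Section 6]{CL}, the vector $(1,\dots,1)$ is minimal Coxeter stable for $B$, and its Serre stable moduli stack is $\PP^d$. Hence $\delta$ is minimal Coxeter stable for $A$, and
\[\X^S\simeq\PP^d\setminus H\simeq\mathbb{A}^d.\]
For $d\ge2$, every hypothesis of Theorem \ref{thm:3} holds except (a), and $\X^S$ is not proper. For $d=1$, the example shows that the module-theoretic hypothesis (ii) of \cite[Theorem 1.3]{CL} does not imply the geometric hypothesis (i) of that theorem.
\end{eg}

The second example shows that the general member has to be a brick in Theorems \ref{thm:2} and \ref{thm:split}.

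\begin{eg}
Let $B$ be the Auslander algebra of $k[x]/(x^2)$, and let $I$ be its indecomposable projective-injective module. Then $\nu I\simeq I$ and $\End_BI\simeq k[x]/(x^2)$. Let $A$ be the tensor product of $B$ with the Kronecker algebra, and take $d=1$. Tensoring $I$ with the universal family of Kronecker modules gives a Serre stable family over $\PP^1$ with multiplier $\cO(2)$.

Let $N$ be the simple $B$-module which is not the top of $I$. The tensor product of $N$ with any Kronecker module is orthogonal to every member of the family, so the members do not form a spanning class. Moreover $\gldim A=3$, while the endomorphism algebra of a tilting bundle on a Fano order of dimension one has global dimension at most two.
\end{eg}

\end{document}
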